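\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\diag}{diag}

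\title[Short products of Toeplitz matrices]{Every real or complex $n\times n$ matrix is a product of $\lfloor n/2\rfloor+8$ Toeplitz matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\K$ be $\R$ or $\C$, and let $\tau_n(\K)$ be the least $r$ such that every $n\times n$ matrix over $\K$ is a product of $r$ Toeplitz matrices over $\K$. Ye and Lim showed that $\fl{n/2}+1\le\tau_n(\C)\le 2n+5$ and conjectured that the lower bound is the true value. Equality fails for $n=3$, and the growth rate of $\tau_n$ has remained open. We prove that $\tau_n(\K)\le\fl{n/2}+8$, so the conjecture holds up to an additive constant over both fields. The same bound holds for Hankel factors. For matrices of rank $k$ the maximal length is $\min\{k,n/2\}+O(1)$. We obtain rank-two analogues of transvections as limits of single rescaled Toeplitz matrices, perform Gaussian elimination with them, and remove the error by the implicit function theorem. The method also shows that every matrix is a product of $n+10$ circulant and diagonal matrices, and that a generic complex matrix needs exactly $n+1$; the previous generic bound was $2n-1$.
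\end{abstract}

\keywords{Toeplitz matrix, Hankel matrix, circulant matrix, factorization length, transvection}
\subjclass[2020]{15A23, 15B05, 20M20}

\maketitle

\section{Introduction}

Let $\K$ be $\R$ or $\C$, and let $n\ge2$. A matrix in $M_n(\K)$ is \emph{Toeplitz} if its $(p,q)$ entry depends only on $q-p$, \emph{circulant} if it depends only on $q-p$ modulo $n$, and \emph{Hankel} if it depends only on $p+q$. The \emph{Toeplitz length} of $A\in M_n(\K)$ is the least $r\ge1$ such that
\[
A=T_1T_2\cdots T_r
\]
with Toeplitz matrices $T_i\in M_n(\K)$. We denote by $\tau_n(\K)$ the supremum of this length over $M_n(\K)$, and by $\tau_{n,k}(\K)$ its supremum over the matrices of rank $k$.

The study of these numbers begins with Ye and Lim \cite{YL}. They proved that a generic complex matrix has Toeplitz length exactly $\fl{n/2}+1$. They deduced the bound $2\fl{n/2}+2$ for invertible complex matrices, and
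\begin{equation}\label{eq:YL}
\fl{n/2}+1\le\tau_n(\C)\le4\fl{n/2}+5.
\end{equation}
They conjectured that the lower bound is an equality \cite[Conjecture~1]{YL}. Garc\'ia-Marco, M\'arquez-Corbella and Seco \cite{GMS} disproved this for $n=3$. They also showed that $\tau_3(\C)\le4$, $\tau_4(\C)\le9$ and $\tau_{n,n-1}(\C)\le2\fl{n/2}+4$. Ju and Kim \cite{JK} recently developed a general theory of factorization length and its border version. For general $n$, however, the factor of four in \eqref{eq:YL} has to our knowledge not been reduced. The proof of \eqref{eq:YL} needs an algebraically closed field, and we know of no published upper bound for $\tau_n(\R)$.

The factor of four has a simple origin. An invertible matrix is written as a product of two generic ones, and a singular matrix is expressed through two invertible ones. The same loss occurs for other classes of structured matrices \cite{Ye,JK}. We show that for Toeplitz matrices the worst case exceeds the generic case by a bounded amount.

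\begin{theorem}\label{thm:main}
Let $\K\in\{\R,\C\}$ and $n\ge2$. Then
\[
\fl{n/2}+1\le\tau_n(\K)\le\fl{n/2}+8 .
\]
Every invertible matrix has Toeplitz length at most $\ce{n/2}+5$. Both upper bounds also hold for products of Hankel matrices over $\K$.
\end{theorem}

In particular $\tau_n(\K)/n\to1/2$. By the example in \cite{GMS}, a bound valid for all $n$ must add some constant to the conjectured value; we do not determine the best one. The maximal length in each rank can be found to similar accuracy.

\begin{theorem}\label{thm:rank}
Let $\K\in\{\R,\C\}$, $n\ge2$ and $1\le k\le n$. Then
\[
\min\{k,\fl{n/2}\}+1\le\tau_{n,k}(\K)\le\min\{k+10,\ \fl{n/2}+8\}.
\]
\end{theorem}

A related problem concerns products of circulant and diagonal matrices. Every matrix over $\K$ is such a product \cite{SSMRB}. Huhtanen and Per\"am\"aki \cite{HP} proved that $2n-1$ factors suffice for a generic complex matrix. Counting parameters gives the lower bound $n+1$, and experiments of Markowitz, Zelaya and Miri \cite{MZM} for $n=4$ and $n=6$ point to that value. Our method removes the factor of two between these bounds.

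\begin{theorem}\label{thm:circ}
Let $\K\in\{\R,\C\}$ and $n\ge2$.
\begin{enumerate}[label={\rm(\alph*)}]
\item Every matrix in $M_n(\K)$ is a product of at most $n+10$ matrices over $\K$, each circulant or diagonal.
\item Every matrix in some nonempty Zariski open subset of $M_n(\C)$ is a product of $n+1$ complex circulant and diagonal matrices, and of no fewer.
\end{enumerate}
\end{theorem}

Our approach has a parallel in work of Gogi\'c, Kazalicki and Toma\v{s}evi\'c \cite{GKT}, who proved that the Jordan multiplication operators on a matrix algebra generate all its linear endomorphisms under composition. Their idea is to manufacture transvections from the given linear space of operators and then apply Gaussian elimination. Diagonal operators account for the determinant, and diagonal idempotents for the singular maps. This suggests looking for transvections among products of Toeplitz matrices.

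Elimination by elementary transvections takes about $n^2$ steps. An elimination procedure of Ye and Lim for generic matrices uses $2n$ Toeplitz factors. To reach $n/2$, a single factor has to rewrite two whole rows, using nearly all of its $2n-1$ parameters. We therefore replace transvections by \emph{row operators}, which differ from the identity in at most two rows.

Section~\ref{sec:row} constructs these operators. In Fourier coordinates they are limits of single Toeplitz matrices, rescaled by diagonal matrices that degenerate in the limit. The rescalings of consecutive factors cancel, provided that no step reads the two rows written by the preceding step.

Section~\ref{sec:elim} shows that elimination is possible under this restriction. We ignore two columns, so that the $n$ rows lie in a space of dimension $n-2$ and any two of them can be spared. The two columns are repaired by a bounded number of extra factors.

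Section~\ref{sec:exact} passes from limits to exact factorizations. Degenerations are familiar from the theory of border rank \cite{BLR}, and in general a limit of short products need not be a short product \cite{JK}. Our approximation, however, is smooth in the target matrix on a whole neighbourhood, so the implicit function theorem removes the error. Moreover, elimination requires only that minors be nonzero, and two more factors arrange this for every matrix. This last step is in the spirit of the Toeplitz preconditioners of Kaltofen and Saunders \cite{KS}. Section~\ref{sec:circ} proves Theorem~\ref{thm:circ}, and two direct calculations are given in Appendix~\ref{app:calc}.

\section{Fourier coordinates and row operators}\label{sec:row}

The aim of this section is to approximate a chain of $t$ row operators by $t$ Toeplitz factors, up to a diagonal factor at each end. We start with conventions that let us treat both fields together.

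Put $[n]=\{1,\dots,n\}$ and $X^c=[n]\setminus X$. We write $I$ for an identity matrix and $M[X,Y]$ for the submatrix of $M$ with rows $X$ and columns $Y$. Let $\sigma$ be the involution of $[n]$ given by $\sigma(j)\equiv-j\pmod n$. In Section~\ref{sec:circ} we shall instead take $\sigma$ to be the identity, keeping the same terminology. For complex matrices and vectors set
\[
(M^\sigma)_{jl}:=\overline{M_{\sigma(j)\sigma(l)}},
\qquad
(f^\sigma)_j:=\overline{f_{\sigma(j)}}.
\]
The map $M\mapsto M^\sigma$ is a conjugate-linear ring automorphism. If $\K=\R$, a matrix or vector is called \emph{admissible} when it is fixed by $\sigma$. If $\K=\C$, all matrices and vectors are admissible. Let $\cM$ be the $\K$-algebra of admissible $n\times n$ matrices, and $\cD$ its subalgebra of diagonal matrices. A set $X\subseteq[n]$ is \emph{stable} if $\sigma(X)=X$; admissibility then makes sense for arrays indexed by $X$. A \emph{block} is a stable set with one or two elements.

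\begin{lemma}\label{lem:dense}
Let $\cV$ be a nonempty complex affine space of matrices or vectors, with $\cV^\sigma=\cV$ if $\K=\R$. Given finitely many polynomials, none identically zero on $\cV$, there is an admissible point of $\cV$ at which none of them vanishes.
\end{lemma}

\begin{proof}
The product of the polynomials is not identically zero on $\cV$, which settles the case $\K=\C$. If $\K=\R$, take $v\in\cV$ and put $v_0=(v+v^\sigma)/2\in\cV$. The fixed vectors of $\cV-v_0$ are a real form of that complex vector space, and a polynomial vanishing on a real form is zero.
\end{proof}

Let $x_j=\exp(2\pi\mathrm{i}j/n)$, and let $F=(x_j^{p-1})_{p,j\in[n]}$ be the Fourier matrix. For $f\in\C^n$, define a matrix $\Lambda(f)$ with zero diagonal by
\[
\Lambda(f)_{jl}:=c_{jl}(f_j-f_l),
\qquad
c_{jl}:=\frac{x_j}{x_j-x_l}
\qquad(j\ne l).
\]
Since $\overline{c_{\sigma(j)\sigma(l)}}=c_{jl}$, we have $\Lambda(f)^\sigma=\Lambda(f^\sigma)$. The following is a form of the classical passage from Toeplitz and Hankel matrices to Loewner and Cauchy-like matrices \cite{Fiedler,GOK}. It is proved in Appendix~\ref{app:calc}.

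\begin{lemma}\label{lem:fourier}
The map $A\mapsto F^{-1}AF$ is an isomorphism of $M_n(\K)$ onto $\cM$. It carries the circulants onto $\cD$ and the Toeplitz matrices onto
\[
\cT:=\{D+\Lambda(f):D\in\cD,\ f\text{ admissible}\}.
\]
\end{lemma}

In particular $\cD\subseteq\cT$. Expressions such as $\cD\cT^t$ denote sets of products.

For a stable set $X$, let $P_X\in\cD$ be the coordinate projection onto $X$. For real $\eps$ put
\[
Q_X:=I-P_X,
\qquad
E_X:=Q_X+\eps P_X.
\]
The next two identities are the source of all our Toeplitz factors.

\begin{lemma}\label{lem:limit}
Let $X,Y$ be stable, $D\in\cD$, $f$ admissible and $\eps\ne0$. Then
\begin{align}
D+(P_X+\eps Q_X)\Lambda(f)E_Y&\in E_X^{-1}\cT E_Y,\label{eq:rowlimit}\\
D+E_Y\Lambda(f)(P_X+\eps Q_X)&\in E_Y\cT E_X^{-1}.\label{eq:collimit}
\end{align}
At $\eps=0$ the left sides equal $D+P_X\Lambda(f)Q_Y$ and $D+Q_Y\Lambda(f)P_X$.
\end{lemma}

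\begin{proof}
As $\eps E_X^{-1}=P_X+\eps Q_X$, the left sides are
\[
E_X^{-1}\bigl(E_XDE_Y^{-1}+\Lambda(\eps f)\bigr)E_Y
\qquad\text{and}\qquad
E_Y\bigl(E_Y^{-1}DE_X+\Lambda(\eps f)\bigr)E_X^{-1}.\qedhere
\]
\end{proof}

We shall need such limits with parameters. Fix a real manifold with a base point $z_0$. A \emph{family} is a smooth map from a neighbourhood of $z_0$ to $\cM$. Statements about families are meant to hold at all points sufficiently near $z_0$. A family $M$ is a \emph{limit of} a set $\cS\subseteq\cM$ if there is a smooth map $\Phi(z,\eps)$, defined near $(z_0,0)$, with
\[
\Phi(z,0)=M(z),
\qquad
\Phi(z,\eps)\in\cS\quad(\eps\ne0).
\]
A limit of $\cS$ multiplied by a limit of $\cS'$ is a limit of $\cS\cS'$.

Let $X$ be a block, and let sets $Y_j\subseteq[n]\setminus\{j\}$ be given for $j\in X$, with $Y_{\sigma(j)}=\sigma(Y_j)$. An \emph{$X$-row operator with pattern $(Y_j)$} is a matrix $R\in\cM$ that agrees with $I$ outside the rows $X$ and satisfies
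\[
R_{jl}=0\iff l\in Y_j
\qquad(j\in X,\ l\in[n]).
\]
It need not be invertible. If all $Y_j$ equal one set $Y$, we say that $R$ has \emph{type} $(X,Y)$. Up to diagonal scaling, all such operators occur in Lemma~\ref{lem:limit}.

\begin{lemma}\label{lem:scale}
Every family $R$ of row operators of type $(X,Y)$ can be written as
\[
R=\alpha\bigl(D+P_X\Lambda(f)Q_Y\bigr)\beta,
\]
where $\alpha,\beta,D\in\cD$ and the admissible vector $f$ depend smoothly on $z$. Here $\alpha$ and $\beta$ are invertible, the diagonal entries $\alpha_j$ equal $1$ for $j\notin X$, and $\beta_l=1$ for $l\in Y$.
\end{lemma}

\begin{proof}
The diagonal entries can be matched by the choice of $D$. It therefore suffices to solve
\begin{equation}\label{eq:scale}
R_{jl}=\alpha_jc_{jl}(f_j-f_l)\beta_l
\qquad(j\in X,\ l\notin Y,\ l\ne j).
\end{equation}
If $X=\{a\}$, take $\alpha=\beta=I$, $f_a=0$ and $f_l=-R_{al}/c_{al}$ for $l\ne a$.

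Let $X=\{a,b\}$. For $j\in X$ and $l\notin Y$, put $r_{jl}=R_{jl}/(\alpha_jc_{jl})$ if $l\ne j$, and $r_{jj}=0$. Each difference $r_{al}-r_{bl}$ is a nonzero linear form in $(\alpha_a^{-1},\alpha_b^{-1})$. By Lemma~\ref{lem:dense}, we can fix an admissible pair of nonzero constants $\alpha_a,\alpha_b$ for which none of these differences vanishes at $z_0$. Fix also an admissible pair $\theta_a\ne\theta_b$. For $l\notin Y$ define
\[
\beta_l:=\frac{r_{al}-r_{bl}}{\theta_a-\theta_b},
\qquad
f_l:=\theta_a-\frac{r_{al}}{\beta_l}=\theta_b-\frac{r_{bl}}{\beta_l},
\]
and put $f_l=0$ for $l\in Y$. These formulas are smooth in $z$. They are symmetric in $a$ and $b$, so they give admissible vectors. We have $f_a=\theta_a$ and $f_b=\theta_b$. Hence $(f_j-f_l)\beta_l=r_{jl}$, which is \eqref{eq:scale}.
\end{proof}

When row operators are suitably chained, all intermediate diagonal factors disappear.

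\begin{proposition}\label{prop:chain}
Let $X_1,\dots,X_t$ be disjoint blocks, and put $X_0=\emptyset$. For $1\le i\le t$, let $R_i$ be a family of row operators of type $(X_i,X_{i-1})$. Then $R_t\cdots R_1=MD$, where $M$ is a limit of $\cD\cT^t$ and $D$ is a family of invertible diagonal matrices.
\end{proposition}

\begin{proof}
Let $\alpha^{(i)},\beta^{(i)},D_i,f^{(i)}$ be given by Lemma~\ref{lem:scale} for $R_i$. Put $\alpha^{(0)}=\beta^{(t+1)}=I$, and $G_i=\alpha^{(i)}(\beta^{(i+1)})^{-1}$ for $0\le i\le t$. Since $\beta^{(i+1)}P_{X_i}=P_{X_i}$ and $Q_{X_{i-1}}\alpha^{(i-1)}=Q_{X_{i-1}}$, we get
\[
R_i':=G_i^{-1}R_iG_{i-1}
=\beta^{(i+1)}D_i\alpha^{(i-1)}+P_{X_i}\Lambda(f^{(i)})Q_{X_{i-1}}.
\]
Take $M=G_tR_t'\cdots R_1'$ and $D=G_0^{-1}$, and deform each $R_i'$ as in \eqref{eq:rowlimit}. For $\eps\ne0$, the resulting deformation of $M$ lies in
\[
G_t\,(E_{X_t}^{-1}\cT E_{X_{t-1}})\cdots(E_{X_1}^{-1}\cT E_{X_0})
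=G_tE_{X_t}^{-1}\cT^t\subseteq\cD\cT^t.\qedhere
\]
\end{proof}

One operation on columns will also be needed. We spend two factors on it, so that zero entries may be allowed in most positions.

\begin{lemma}\label{lem:column}
Let $W$ be a block of size two. Let $C$ be a family whose off-diagonal entries vanish outside the columns $W$. Suppose that the diagonal entries of $C$ and the entries of $C[W,W]$ are nonzero. Then $C$ is a limit of $\cT^2\cD$.
\end{lemma}

\begin{proof}
Appendix~\ref{app:calc} gives smooth admissible $f,g$ and $D_1,D_2,D_3\in\cD$ such that
\begin{equation}\label{eq:column}
C=\bigl(D_1+\Lambda(f)P_W\bigr)\bigl(D_2+Q_W\Lambda(g)P_W\bigr)D_3.
\end{equation}
Apply \eqref{eq:collimit} to the first factor with $(X,Y)=(W,\emptyset)$, and to the second with $(X,Y)=(W,W)$. The deformed product lies in $(\cT E_W^{-1})(E_W\cT E_W^{-1})D_3\subseteq\cT^2\cD$.
\end{proof}

\section{From row operators to matrices in general position}\label{sec:elim}

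We now carry out Gaussian elimination with prescribed zero patterns. Nothing in this section depends on the Toeplitz structure, and $\sigma$ may be either of our two involutions. The first lemma describes a single step.

\begin{lemma}\label{lem:exchange}
Let $X$ be a block with a pattern $(Y_j)$, let $d\ge1$, and let $B,B'$ be families that agree outside the rows $X$. Suppose that for each $j\in X$ there is a set $Z_j\subseteq Y_j^c$ with $|Z_j|\ge d$ such that
\begin{enumerate}[label={\rm(\roman*)}]
\item the rows of $B$ outside $Y_j\cup Z_j$ vanish;
\item the rows $Z_j$ of $B$ and row $j$ of $B'$ together span a space of dimension $d$, and any $d$ of these $|Z_j|+1$ vectors are independent.
\end{enumerate}
Then $B'=RB$ for a family $R$ of $X$-row operators with pattern $(Y_j)$.

Let $\cV$ be the affine space of complex solutions of $RB(z_0)=B'(z_0)$ that agree with $I$ outside the rows $X$ and have $R_{jl}=0$ for $j\in X$, $l\in Y_j$. If $\cV$ contains an invertible matrix, the family $R$ can be chosen invertible.
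\end{lemma}

\begin{proof}
Row $j$ of $B'$ has a unique expansion in any $d$ rows of $B$ taken from $Z_j$. By (ii), no coefficient of this expansion is zero. Thus $\cV$ is nonempty, and for $l\in Z_j$ the coordinate $R_{jl}$ is not identically zero on $\cV$. For $l\notin Y_j\cup Z_j$ this coordinate is unconstrained, by (i). If $\K=\R$, then $\cV^\sigma=\cV$. Lemma~\ref{lem:dense} now gives a row operator $R(z_0)\in\cV$ with the required pattern. Under the additional hypothesis we may also require $\det R(z_0)\ne0$.

To extend it to a family, choose $d$ indices in $Z_j$ for each $j\in X$. Keep the other entries of row $j$ constant, and solve $RB=B'$ for the chosen ones. The solution exists and is unique by (ii), and it is smooth by Cramer's rule. If $\K=\R$, replace $R$ by $(R+R^\sigma)/2$. This preserves the equation, the prescribed zeros and the value at $z_0$. The nonvanishing conditions persist near $z_0$.
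\end{proof}

Fix an ordered partition $[n]=X_1\cup\dots\cup X_m$ into blocks and an index $1\le s\le m$. Write
\[
S_i:=X_1\cup\dots\cup X_i,
\qquad W:=X_1,
\qquad S:=S_s,
\qquad k:=|S|.
\]
We consider two patterns, the first for Toeplitz factors and the second for circulant ones.
\begin{enumerate}
\item[(T)] Here $|W|=2$. For $j\in X_i$, let $Y_j=\emptyset$ if $i\in\{1,s+1\}$, and $Y_j=X_{i-1}$ otherwise.
\item[(C)] Here $|W|=1$. For $j\in X_i$, let $Y_j=X_i\setminus\{j\}$.
\end{enumerate}
In both cases $|Y_j|\le|W|$ for all $j$, and $Y_j\cap S=\emptyset$ for $j\notin S$.

\begin{proposition}\label{prop:elim}
Fix one of the two patterns, and let $A$ be a family. In the following statements, $R_i$ denotes a suitable family of $X_i$-row operators with that pattern.
\begin{enumerate}[label={\rm(\alph*)}]
\item If all minors of $A[S,[n]]$, of every order, are nonzero, then
\[
P_SA=P_SR_s\cdots R_1C.
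\]
Here $C$ is a family that agrees with $I$ outside the columns $W$, and $C[W,W]$ has no zero entry.
\item If $A$ has rank $k$ and any $k$ of its rows are independent, then
\[
A=R_m\cdots R_{s+1}P_SA.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(a) For $1\le i\le s$ put $B_i=P_{S_i}A+Q_{S_i}$, and let $d=n-|W|$. Consider the list formed by the rows $S$ of $AQ_W$ and the unit rows $e_l^{\mathsf T}$ with $l\notin W$. These vectors lie in a coordinate space of dimension $d$. Any $d$ of them are independent, since their determinant is, up to sign, either $1$ or a minor of $A[S,W^c]$.

Let $2\le i\le s$. The $n$ rows of $B_{i-1}Q_W$ and the rows $X_i$ of $B_iQ_W$ are distinct members of this list. Lemma~\ref{lem:exchange}, with $Z_j=Y_j^c$, therefore gives $R_i$ such that
\[
R_iB_{i-1}Q_W=B_iQ_W.
\]
We claim that $R_i$ can be taken invertible. For pattern (C) this is automatic, since $R_i[X_i,X_i]$ is diagonal with nonzero diagonal entries. For pattern (T), choose a set $U$ with $X_i\subseteq U\subseteq X_{i-1}^c$ and $|U|=d=n-2$. The rows $U$ of $B_{i-1}Q_W$ and of $B_iQ_W$ are two bases of the same space, and they agree outside $X_i$. Their transition matrix, extended by the identity outside $U$, is an invertible element of the space $\cV$ in Lemma~\ref{lem:exchange}. This proves the claim.

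Set $H=(R_s\cdots R_2)^{-1}B_s$. It is invertible because $\det B_s=\det A[S,S]\ne0$, and it satisfies $HQ_W=B_1Q_W$. Write $A_{12}=A[W,W^c]$. With respect to the decomposition $[n]=W\cup W^c$, and for any invertible $\Theta$ of order $|W|$, we have
\[
H=\begin{bmatrix}H_{11}&A_{12}\\ H_{21}&I\end{bmatrix}
=\begin{bmatrix}\Theta&A_{12}\\0&I\end{bmatrix}
\begin{bmatrix}\Theta^{-1}\Sigma&0\\ H_{21}&I\end{bmatrix},
\qquad
\Sigma:=H_{11}-A_{12}H_{21}.
\]
Here $\det\Sigma=\det H\ne0$. By Lemma~\ref{lem:dense}, there is a constant admissible $\Theta$ for which $\det\Theta$ and all entries of $\Theta$ and of $\operatorname{adj}(\Theta)\Sigma(z_0)$ are nonzero. Let $R_1$ and $C$ be the two displayed factors. They have the required form, since $A_{12}$ has no zero entry and $Y_j=\emptyset$ for $j\in W$. Finally, $R_s\cdots R_1C=B_s$ and $P_SB_s=P_SA$.

\smallskip

(b) For $s<i\le m$, apply Lemma~\ref{lem:exchange} with
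\[
B=P_{S_{i-1}}A,\qquad B'=P_{S_i}A,\qquad d=k,\qquad Z_j=S_{i-1}\setminus Y_j\supseteq S.
\]
It gives $R_iP_{S_{i-1}}A=P_{S_i}A$. As $P_{S_m}=I$, the assertion follows.
\end{proof}

\section{Exact factorizations and general-position reductions}\label{sec:exact}

Two tasks remain: to turn the approximations into equalities, and to dispose of the hypothesis on minors.

\subsection{Removing the error}

The following lemma holds for either choice of $\sigma$.

\begin{lemma}\label{lem:ift}
Let $S$ be a stable set of size $k$. Let $\cZ$ be either $P_S\cM$ or $\{A\in\cM:\rk A\le k\}$, and let $\cN$ be the set of matrices of rank $k$ in $\cZ$. Regard the inclusion $\cN\to\cM$ as a family with base point $A_0\in\cN$. If this family is a limit of a set $\cS\subseteq\cZ$, then $A_0\in\cS$.
\end{lemma}

\begin{proof}
The set $\cN$ is open in $\cZ$ and is an embedded real submanifold of $\cM\cong M_n(\K)$. Let $\Phi(A,\eps)$ be the given deformation. It takes values in $\cZ$, and hence in $\cN$ near $(A_0,0)$. As a map into $\cN$, its partial differential with respect to $A$ at $(A_0,0)$ is the identity. By the implicit function theorem, the equation $\Phi(A,\eps)=A_0$ has a solution $A$ for every small $\eps$. Take $\eps\ne0$.
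\end{proof}

For the rest of this section we work in Fourier coordinates. The involution $\sigma$ has one fixed point if $n$ is odd, and two if $n$ is even. For every $2\le k\le n$ we can therefore choose the partition of Section~\ref{sec:elim} so that
\begin{equation}\label{eq:partition}
|W|=2,\qquad |S|=k,\qquad s=\ce{k/2},\qquad m=\ce{k/2}+\ce{(n-k)/2}\le\fl{n/2}+1.
\end{equation}
Indeed, use the two-element orbits of $\sigma$ as blocks. If $n$ is odd, place the fixed point in whichever of $S$ and $S^c$ is to have odd size. If $n$ and $k$ are even, join the two fixed points into one block. If $n$ is even and $k$ is odd, place one fixed point in $S$ and the other in $S^c$.

\begin{proposition}\label{prop:exact}
Let $A_0\in\cM$ have rank $k\ge2$, and fix a partition as in \eqref{eq:partition}.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $A_0\in P_S\cM$ and all minors of $A_0[S,[n]]$ are nonzero, then $A_0\in\cD\cT^{s+3}$.
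\item If all minors of $A_0$ of order at most $k$ are nonzero, then $A_0\in\cT^{m+5}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $A$ be the inclusion family of Lemma~\ref{lem:ift}, with the first choice of $\cZ$ in (a) and the second in (b). The conditions on minors hold near $A_0$. Proposition~\ref{prop:elim}(a), with pattern (T), and Proposition~\ref{prop:chain} give
\[
P_SA=P_SR_s\cdots R_1C=P_SM(DC),
\]
where $M$ is a limit of $\cD\cT^s$ and $D$ is invertible and diagonal. Lemma~\ref{lem:column} applies to $DC$. Hence $P_SA$ is a limit of
\[
\cS_1:=P_S\cD\cT^{s+2}\cD\subseteq\cD\cT^{s+3}.
\]
In (a) we have $A=P_SA$ and $\cS_1\subseteq\cZ$, so $A_0\in\cS_1$ by Lemma~\ref{lem:ift}.

In (b), Proposition~\ref{prop:elim}(b) and a second application of Proposition~\ref{prop:chain} show that $A$ is a limit of $\cS_2:=\cD\cT^{m-s}\cD\cS_1$. Every element of $\cS_2$ has the factor $P_S$, and so has rank at most $k$. Thus $A_0\in\cS_2$. Merging adjacent diagonal factors gives $\cS_2\subseteq\cD\cT^{m-s}\cD\cT^{s+3}\subseteq\cT^{m+5}$.
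\end{proof}

\subsection{Making the minors nonzero}

One Toeplitz factor on each side is enough to reach the hypotheses of Proposition~\ref{prop:exact}.

\begin{lemma}\label{lem:precond}
Let $A\in\cM$ have rank $k$.
\begin{enumerate}[label={\rm(\alph*)}]
\item There is an invertible $T\in\cT$ such that $\det(AT^{-1})[U,Y]\ne0$ whenever $|U|=|Y|$ and the rows $U$ of $A$ are independent.
\item There are invertible $T',T\in\cT$ such that all minors of $(T')^{-1}AT^{-1}$ of order at most $k$ are nonzero.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix $U$ and $Y$, put $B=A[U,[n]]$, and consider the polynomial
\[
\pi(T):=\det\begin{bmatrix}B\\ T[Y^c,[n]]\end{bmatrix}
\]
on the space of all complex matrices $T=D+\Lambda(f)$. For invertible $T$ we have $\pi(T)=\pm\det T\cdot\det(AT^{-1})[U,Y]$. By Lemma~\ref{lem:dense}, applied to $\det T$ and the finitely many polynomials $\pi$, it suffices to show that $\pi\ne0$.

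Choose $X$ with $A[U,X]$ invertible, and put $O=(X\cup Y)^c$. These sets need not be stable. Let $f$ be the indicator vector of $Y\setminus X$, and take $T=tP_O+\Lambda(f)$. Note that $Y^c=O\cup(X\setminus Y)$. Up to sign, the coefficient of $t^{|O|}$ in $\pi(T)$ is the determinant left after deleting the columns $O$ and the rows $O$ of $T$. For $j\in X\setminus Y$, row $j$ of $T$ has entries $-c_{jl}$ in the columns $l\in Y\setminus X$, and zeros elsewhere. The coefficient is therefore
\[
\pm\det A[U,X]\cdot\det\left(\frac{x_j}{x_j-x_l}\right)_{j\in X\setminus Y,\ l\in Y\setminus X}.
\]
It is nonzero by Cauchy's determinant formula.

\smallskip

(b) The transpose of $\Lambda(f)$ has the same form as $\Lambda(f)$, with $x_l/(x_j-x_l)$ in place of $c_{jl}$. So the proof of (a) also works for columns. Applied to $k$ independent columns of $A$, it gives an invertible $T'\in\cT$ such that any $k$ rows of $(T')^{-1}A$ are independent. Now apply (a) to $(T')^{-1}A$.
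\end{proof}

\subsection{Lower bounds}

We use displacement rank \cite{KKM}, which Ju and Kim \cite{JK} applied to factorization length. The short argument is included because we need it in each rank and over both fields.

\begin{lemma}\label{lem:lower}
For $1\le k\le n$, one has $\tau_{n,k}(\K)\ge\min\{k,\fl{n/2}\}+1$.
\end{lemma}

\begin{proof}
We work in standard coordinates. Let $U$ and $V$ be obtained from $I$ by deleting its first and its last row, respectively, and put $\nabla A=UAU^{\mathsf T}-VAV^{\mathsf T}$. Then $\nabla$ vanishes on Toeplitz matrices. From $I=U^{\mathsf T}U+e_1e_1^{\mathsf T}=V^{\mathsf T}V+e_ne_n^{\mathsf T}$ we obtain
\[
\nabla(AB)=(\nabla A)UBU^{\mathsf T}+VAV^{\mathsf T}(\nabla B)
+UAe_1e_1^{\mathsf T}BU^{\mathsf T}-VAe_ne_n^{\mathsf T}BV^{\mathsf T}.
\]
By induction, a product $A$ of $r$ Toeplitz matrices has $\rk\nabla A\le2(r-1)$.

If $2k<n$, let $A$ be diagonal with ones in positions $2,4,\dots,2k$ and zeros elsewhere. Then $\rk\nabla A=2k$, so $r\ge k+1$. If $2k\ge n$, let $A$ be diagonal with zeros in positions $2,4,\dots,2(n-k)$ and distinct nonzero entries elsewhere. Then $\rk\nabla A=n-1$, so $r\ge\fl{n/2}+1$.
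\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:rank}}

It only remains to count the factors.

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
The lower bound is Lemma~\ref{lem:lower}. A matrix $uv^{\mathsf T}$ of rank one equals $T_1(e_1e_n^{\mathsf T})T_2$, where $T_1$ is Toeplitz with first column $u$ and $T_2$ is Toeplitz with last row $v^{\mathsf T}$. Its length is thus at most $3$, as observed in \cite[Proposition~4.1]{GMS}.

Let $k\ge2$. By Lemma~\ref{lem:precond}(b) and Proposition~\ref{prop:exact}(b), every matrix of rank $k$ in $\cM$ lies in $\cT^{m+7}$. Lemma~\ref{lem:fourier} and \eqref{eq:partition} give $\tau_{n,k}(\K)\le\fl{n/2}+8$.

Similarly, Lemma~\ref{lem:precond}(a) and Proposition~\ref{prop:exact}(a) give
\begin{equation}\label{eq:half}
\{A\in P_S\cM:\rk A=k\}\subseteq\cD\cT^{s+4}.
\end{equation}
The matrix $\Pi=FP_SF^{-1}$ is a Hermitian idempotent of rank $k$. It is real because $S$ is stable, and hence symmetric. Any $A\in M_n(\K)$ of rank $k$ can be written as
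\[
A=G\Pi H=(\Pi G^{\mathsf T})^{\mathsf T}(\Pi H)
\]
with invertible $G,H\in M_n(\K)$. By \eqref{eq:half}, each of $\Pi G^{\mathsf T}$ and $\Pi H$ is a circulant followed by $s+4$ Toeplitz matrices. Transposition preserves both classes, and the two circulants meet in the middle. So $A$ has length at most $2s+9\le k+10$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The zero matrix is Toeplitz, so the bounds on $\tau_n(\K)$ follow from Theorem~\ref{thm:rank}. The bound for invertible matrices is \eqref{eq:half} with $k=n$.

Let $J$ be the permutation matrix reversing the order of the coordinates. If $T$ is Toeplitz, then $JTJ$ is Toeplitz and $JT$ is Hankel. Hence $J^rT_1\cdots T_r$ is a product of $r$ Hankel matrices whenever all $T_i$ are Toeplitz. Let $r$ be the relevant upper bound, and write $J^rA$ as a product of exactly $r$ Toeplitz matrices, inserting identity factors if necessary. Then $A=J^r(J^rA)$ is a product of $r$ Hankel matrices.
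\end{proof}

\section{Circulant and diagonal factors}\label{sec:circ}

This section is devoted to Theorem~\ref{thm:circ}. We use standard coordinates and let $\sigma$ be the identity. Thus $\cM=M_n(\K)$, and $\cD$ consists of the diagonal matrices over $\K$. Let $\cC$ be the algebra of circulants over $\K$, and put $\cG_r:=\cD(\cC\cD)^r$. Then $\cG_r\cG_t=\cG_{r+t}$, and every element of $\cG_r$ is a product of $2r+1$ factors.

\subsection{Arbitrary matrices}

A single circulant, together with its diagonal neighbours, can again rewrite two rows.

\begin{lemma}\label{lem:circrow}
Let $X=\{a\}$ or $X=\{a,a+1\}$. Every family $R$ of $X$-row operators with pattern $Y_j=X\setminus\{j\}$ is a limit of $\cG_1$. So is every family $C$ that agrees with $I$ outside the first column and has $C_{11}\ne0$.
\end{lemma}

\begin{proof}
Write $R=D(I+P_XR'Q_X)$, where $D$ is the diagonal part of $R$ and $R'=D^{-1}R$. We solve
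\[
R'_{jl}=\gamma_{l-j}\beta_l\qquad(j\in X,\ l\notin X),
\]
reading indices modulo $n$. If $X=\{a\}$, take $\beta_l=1$ and $\gamma_{l-a}=R'_{al}$. Otherwise start with $\gamma_1=1$, and for $l=a+2,\dots,a+n-1$ put successively
\[
\beta_l=R'_{a+1,l}/\gamma_{l-a-1},
\qquad
\gamma_{l-a}=R'_{al}/\beta_l.
\]
These numbers are nonzero and smooth in $z$. Set $\gamma_0=0$ and $\beta_l=1$ for $l\in X$. With $N=(\gamma_{l-j})_{j,l}\in\cC$ and $\beta=\diag(\beta_l)$, we have $R=D\beta^{-1}(I+P_XNQ_X)\beta$. The identity
\[
I+(P_X+\eps Q_X)NE_X=E_X^{-1}(I+\eps N)E_X
\qquad(\eps\ne0)
\]
supplies the required deformation.

For the second assertion, let $W=\{1\}$, and let $N$ be the circulant with first column $Ce_1/C_{11}$. Then $C=(I+Q_WNP_W)\diag(C_{11},1,\dots,1)$, and we use
\[
I+E_WN(P_W+\eps Q_W)=E_W(I+\eps N)E_W^{-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:circ}(a)]
We may assume that $A$ has rank $k\ge1$. The complex circulant with entries $x_j/(2x_j-x_l)$ has no vanishing minor, by Cauchy's formula. By Lemma~\ref{lem:dense}, some $G\in\cC$ has the same property. Let $D=\diag(d_j)$ and $D'=\diag(d'_l)$, and put $A_0=GDAD'G$. For $|X|=|Y|\le k$, the Cauchy--Binet formula gives
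\[
\det A_0[X,Y]=\sum_{U,V}\det G[X,U]\,\det A[U,V]\,\det G[V,Y]\prod_{j\in U}d_j\prod_{l\in V}d'_l.
\]
This is a nonzero polynomial in the $d_j$ and $d'_l$. We can therefore choose invertible $D,D'\in\cD$ so that all minors of $A_0$ of order at most $k$ are nonzero.

Take $W=\{1\}$ and $S=\{1,\dots,k\}$. Split each of $S\setminus W$ and $S^c$ into consecutive pairs and at most one singleton. The number of blocks is
\[
m=1+\ce{(k-1)/2}+\ce{(n-k)/2}\le\ce{n/2}+1.
\]
Apply Proposition~\ref{prop:elim}, with pattern (C), to the inclusion family of the matrices of rank $k$ at $A_0$. By Lemma~\ref{lem:circrow}, this family is a limit of $\cG_{m-s}P_S\cG_{s+1}$. Lemma~\ref{lem:ift} gives $A_0\in\cG_{m+1}$. Since $G^{-1}\in\cC$, it follows that $A\in\cG_{m+3}$. The number of factors is $2m+7\le n+10$.
\end{proof}

\subsection{Generic matrices}

For the sharp generic count we apply the same degeneration to tangent spaces. Let $\K=\C$ and $r=\fl{n/2}$. Let $\cV$ be the space of matrices
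\[
(\gamma_{l-j}+\delta_j-\delta_l)_{j,l\in[n]}
\qquad(\gamma,\delta\in\C^n),
\]
with the index of $\gamma$ read modulo $n$. It is closed under transposition. Put $\cC_0=\cC$ if $n$ is odd, and $\cC_0=\{0\}$ if $n$ is even.

\begin{lemma}\label{lem:span}
There are invertible diagonal matrices $D_0,\dots,D_r$ such that
\[
\cD+D_0\cC_0D_0^{-1}+\sum_{i=1}^rD_i\cV D_i^{-1}=M_n(\C).
\]
\end{lemma}

\begin{proof}
For $1\le i\le r$ put
\[
X_i=\{2i-1,2i\},\qquad \Delta_i=I+P_{\{2i-1\}},\qquad D_i=E_{X_i}^{-1}\Delta_i,
\]
and let $D_0=E_{\{n\}}^{-1}$. It suffices to find elements of the sum whose limits as $\eps\to0$ span $M_n(\C)$, since these elements then span it for small $\eps\ne0$.

An element of $\cV$ can have arbitrary entries on $X_i\times X_i^c$. To see this, let $a=2i-1$, and set $\delta_a=\delta_{a+1}=\gamma_1=0$. Then determine $\delta_l$ from entry $(a+1,l)$ and $\gamma_{l-a}$ from entry $(a,l)$, successively for $l=a+2,\dots,a+n-1$. For $M\in\cV$ we have
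\[
\eps D_iMD_i^{-1}\longrightarrow P_{X_i}\Delta_iM\Delta_i^{-1}Q_{X_i}.
\]
Thus every matrix supported on $X_i\times X_i^c$ occurs as a limit. If $n$ is odd, $\cC_0$ gives in the same way all matrices supported on the off-diagonal part of row $n$. Together with $\cD$, this accounts for all positions except
\[
p_h=(2h-1,2h),\qquad q_h=(2h,2h-1)\qquad(1\le h\le r).
\]

Let $\langle t\rangle\in\{0,\dots,n-1\}$ denote the residue of $t$ modulo $n$. Define $H^{(a)}\in\cV$ by
\[
H^{(a)}_{jl}=\frac{\langle l-j\rangle+\langle j-a\rangle-\langle l-a\rangle}{n}.
\]
This entry is $1$ if $l$ strictly precedes $j$ in the list $a,a+1,\dots,a+n-1$ modulo $n$, and $0$ otherwise. Both $H_i^+=(H^{(2i+1)})^{\mathsf T}$ and $H_i^-=H^{(2i-1)}$ vanish on $X_i\times X_i^c$. Consequently
\[
D_iH_i^\pm D_i^{-1}\longrightarrow
\Delta_i\bigl(P_{X_i}H_i^\pm P_{X_i}+Q_{X_i}H_i^\pm Q_{X_i}\bigr)\Delta_i^{-1}.
\]
For $H_i^+$ the limit has entry $2$ at $p_i$, entry $1$ at the other $p_h$, and $0$ at every $q_h$. For $H_i^-$ it has entry $1/2$ at $q_i$, entry $1$ at the other $q_h$, and $0$ at every $p_h$. These entries form the matrices $\mathbf 1+I$ and $\mathbf 1-\frac12I$, where $\mathbf 1$ is the $r\times r$ matrix of ones. Both are invertible, so the limits span $M_n(\C)$.
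\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:circ}(b)]
After conjugating by $D_0^{-1}$, we may assume that $D_0=I$ in Lemma~\ref{lem:span}. Consider
\[
\psi:=D+N_0+\sum_{i=1}^rD_iN_iD_i^{-1}
\]
as a function of $D\in\cD$, $N_0\in\cC_0$, $N_i\in\cC$ and invertible $D_i\in\cD$. Where $N_1,\dots,N_r$ all equal the matrix of ones, the image of its differential is the sum in Lemma~\ref{lem:span}. Hence the image of $\psi$ is Zariski dense. Now
\[
(I+tN_0)\left(\prod_{i=1}^rD_i(I+tN_i)D_i^{-1}\right)(I+tD)=I+t\psi+O(t^2).
\]
Merge adjacent diagonal factors on the left, and omit the first factor if $n$ is even. The result is an alternating product of $n+1$ circulant and diagonal matrices, ending with a diagonal one. If a nonzero polynomial $\pi$ vanished on all such products, then the lowest homogeneous component of $M\mapsto\pi(I+M)$ would vanish on the image of $\psi$, which is impossible. The products are therefore Zariski dense. By Chevalley's theorem they contain a nonempty Zariski open set.

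Conversely, scalars can be moved between factors. So the products of at most $n$ circulant and diagonal matrices lie in a finite union of varieties of dimension at most $n(n-1)+1<n^2$.
\end{proof}

\section{Concluding remarks}

\begin{remark}[The remaining constant]
Theorem~\ref{thm:main} leaves at most eight possible values for $\tau_n(\K)$, whatever the size of $n$. We do not know whether the equality conjectured by Ye and Lim fails for infinitely many $n$. Odd $n$ is the natural place to look, since $(n+1)/2$ Toeplitz factors then carry exactly $n^2$ parameters once the scalars are accounted for.
\end{remark}

\begin{remark}[Limits of the method]
Lemma~\ref{lem:ift} is not available over $\mathbb{Q}$ or over finite fields, and we do not know whether $n/2+O(1)$ Toeplitz factors suffice there. Our factors also become ill-conditioned as $\eps\to0$. It would be useful to know how many factors are needed when their condition numbers must be controlled.
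\end{remark}

\appendix

\section{Explicit calculations in Fourier coordinates}\label{app:calc}

Here we verify the two formulas postponed in Section~\ref{sec:row}.

\begin{proof}[Proof of Lemma~\ref{lem:fourier}]
First let $\K=\C$. The columns of $F$ are eigenvectors of every circulant, so by dimension the circulants correspond to the diagonal matrices. Let $Z$ have ones on the first subdiagonal and zeros elsewhere. The Toeplitz matrices are spanned by the circulants and the powers $Z^t$ with $0\le t<n$. Since $(F^{-1})_{jp}=x_j^{1-p}/n$, for $j\ne l$ we have
\[
(F^{-1}Z^tF)_{jl}
=\frac{x_j^{-t}}{n}\sum_{q=0}^{n-1-t}\Bigl(\frac{x_l}{x_j}\Bigr)^{q}
=\frac{x_j^{-t}-x_l^{-t}}{n(1-x_l/x_j)}.
\]
So $F^{-1}Z^tF$ is a diagonal matrix plus $\Lambda(f)$, with $f_j=x_j^{-t}/n$. These $n$ vectors $f$ span $\C^n$, which proves the complex case.

Complex conjugation permutes the columns of $F$ by $\sigma$, so $(F^{-1}AF)^\sigma=F^{-1}\overline AF$. Thus the real matrices correspond exactly to the matrices fixed by $\sigma$. If $D+\Lambda(f)$ is fixed, it is unchanged when $D$ and $f$ are replaced by $(D+D^\sigma)/2$ and $(f+f^\sigma)/2$. This proves the real case.
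\end{proof}

\begin{proof}[Proof of \eqref{eq:column}]
Let $W=\{a,b\}$, and fix an admissible pair of distinct nonzero numbers $\theta_a,\theta_b$. For $l\in W$ put $f_l=(D_2)_{ll}=\theta_l$ and $g_l=0$, and write $\lambda_l=(D_3)_{ll}$. Let the other diagonal entries of $D_2$ and $D_3$ be $1$. As $P_WQ_W=0$, the right side of \eqref{eq:column} is
\[
\bigl(D_1D_2+\Lambda(f)P_WD_2+D_1Q_W\Lambda(g)P_W\bigr)D_3.
\]
Its off-diagonal entries vanish outside the columns $W$. For distinct $j,l\in W$ we need
\[
C_{jl}=c_{jl}(\theta_j-\theta_l)\theta_l\lambda_l.
\]
This determines nonzero $\lambda_a$ and $\lambda_b$. The diagonal of $C$ then determines $D_1$, and $(D_1)_{jj}=C_{jj}$ for $j\notin W$. For each $j\notin W$ the remaining equations are
\[
\theta_lf_j+C_{jj}g_j=\theta_l^2+\frac{C_{jl}}{c_{jl}\lambda_l}
\qquad(l=a,b).
\]
This linear system for $(f_j,g_j)$ has determinant $C_{jj}(\theta_a-\theta_b)\ne0$. All the unknowns are thus uniquely determined and smooth in $z$. If $\K=\R$, applying $\sigma$ to a solution gives another solution with the same normalization. By uniqueness, the solution is admissible.
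\end{proof}

\begin{thebibliography}{99}

\bibitem{BLR} D.~Bini, G.~Lotti and F.~Romani, \emph{Approximate solutions for the bilinear form computational problem}, SIAM J. Comput. \textbf{9} (1980), 692--697.

\bibitem{Fiedler} M.~Fiedler, \emph{Hankel and Loewner matrices}, Linear Algebra Appl. \textbf{58} (1984), 75--95.

\bibitem{GMS} I.~Garc\'ia-Marco, I.~M\'arquez-Corbella and D.~Seco, \emph{On the minimum number of Toeplitz factors of a matrix}, arXiv:2506.16432 (2025).

\bibitem{GKT} I.~Gogi\'c, M.~Kazalicki and M.~Toma\v{s}evi\'c, \emph{The Jordan multiplication semigroup of matrix algebras is the full endomorphism semigroup}, arXiv:2604.17664 (2026).

\bibitem{GOK} I.~Gohberg, T.~Kailath and V.~Olshevsky, \emph{Fast Gaussian elimination with partial pivoting for matrices with displacement structure}, Math. Comp. \textbf{64} (1995), 1557--1576.

\bibitem{HP} M.~Huhtanen and A.~Per\"am\"aki, \emph{Factoring matrices into the product of circulant and diagonal matrices}, J. Fourier Anal. Appl. \textbf{21} (2015), 1018--1033.

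\bibitem{JK} J.-H.~Ju and T.~Kim, \emph{Structured matrix factorization length}, arXiv:2606.07407 (2026).

\bibitem{KKM} T.~Kailath, S.-Y.~Kung and M.~Morf, \emph{Displacement ranks of matrices and linear equations}, J. Math. Anal. Appl. \textbf{68} (1979), 395--407.

\bibitem{KS} E.~Kaltofen and B.~D.~Saunders, \emph{On Wiedemann's method of solving sparse linear systems}, in: AAECC-9, Lecture Notes in Comput. Sci. \textbf{539}, Springer, 1991, 29--38.

\bibitem{MZM} M.~Markowitz, K.~Zelaya and M.-A.~Miri, \emph{Learning arbitrary complex matrices by interlacing amplitude and phase masks with fixed unitary operations}, arXiv:2312.05648 (2023).

\bibitem{SSMRB} M.~Schmid, R.~Steinwandt, J.~M\"uller-Quade, M.~R\"otteler and T.~Beth, \emph{Decomposing a matrix into circulant and diagonal factors}, Linear Algebra Appl. \textbf{306} (2000), 131--143.

\bibitem{Ye} K.~Ye, \emph{New classes of matrix decompositions}, Linear Algebra Appl. \textbf{514} (2017), 47--81.

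\bibitem{YL} K.~Ye and L.-H.~Lim, \emph{Every matrix is a product of Toeplitz matrices}, Found. Comput. Math. \textbf{16} (2016), 577--598; arXiv:1307.5132.

\end{thebibliography}

\end{document}
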